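\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}

\title{Higgs Signal for $h\to aa\to 4b$ in $Wh$ Production:\\
Analytic Bounds on the Background and the Significance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound in closed form the irreducible QCD background to $Wh$ production with
$h\to aa\to b\bar bb\bar b$. The calculation is at tree level and at leading
power in the mass of the spin-zero state $a$. It does not need a boosted Higgs
boson, and the parton densities cancel. For $m_a=20$ GeV and a signal strength
$C^2=0.5$, an explicit event weight gives an effective ratio of signal to
irreducible background above 80. We also bound from above the significance of
every kinematic selection that captures the Higgs boson in one jet of radius
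$0.8$. At equal efficiency, the $Wh$ events that are too slow for such a jet
carry more than three times its squared significance, so including them more
than doubles the significance. With an assumed efficiency and an estimate of
the mistag backgrounds, the projected reach in $C^2$ is about $1.5\%$ with
140~fb$^{-1}$ and $0.3\%$ with 3~ab$^{-1}$. These are parton-level results for
light $a$, and we set no new experimental limit.
\end{abstract}

\section{Introduction}

The Higgs boson is narrow, so a weak coupling to a new light particle can change
its decays appreciably. Singlet extensions of the Standard Model (SM) often
contain a spin-zero state $a$ with Yukawa-like couplings. The leading exotic
decay is then $h\to aa\to4b$. Its rate is measured by
\begin{equation}
C^2=\frac{\sigma}{\sigma_{\rm SM}}\,BR(h\to aa)\,BR(a\to b\bar b)^2 .
\end{equation}

Carena, Han, Huang and Wagner~\cite{CHHW} studied this decay in $Wh$ production
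with a parton-level simulation (see also Ref.~\cite{CSY}). For $C^2=0.5$ and
three $b$ tags at the LHC, they found $S/B\simeq0.4$ and more than $5\sigma$ with
30~fb$^{-1}$. They identified the knowledge of the background and the tagging of
soft $b$ quarks as the main difficulties. Later studies turned to boosted Higgs
jets~\cite{KM,JLWX}, and Ref.~\cite{JLWX} projected a reach of $10\%$ in $Wh$
production at the high-luminosity LHC.

The experiments have since gone further. A resolved CMS search set limits
between $0.36$ and $1.1$~\cite{CMSres}. ATLAS obtained limits between $4\%$ and
$25\%$ for $12\le m_a\le60$ GeV, using $Zh$ production and
140~fb$^{-1}$~\cite{ATLAS}. In July 2026, CMS presented a search for boosted
Higgs bosons in five production modes, covering $11\le m_a\le62.5$
GeV~\cite{CMSboost}.

Only about $2\%$ of $Wh$ events are fast enough for the Higgs boson to fit in a
jet of the standard radius $R=0.8$. We show that, for light $a$, the other events
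carry most of the sensitivity against the irreducible background. To do so we
derive a lower bound on the significance of one explicit analysis of slower
events, and an upper bound for all kinematic analyses of single-jet
events.\footnote{Optimal significances have been computed numerically for other
Higgs channels~\cite{CP}. Ref.~\cite{PSW} found in this way that moderate boosts
dominate in $Zh$ production with $h\to b\bar b$. The amplitudes for a $W$ and two
jets are also long known~\cite{GK,BG,BDK}. What is new here is the pair of
analytic bounds and their consequence for $h\to aa$.}
The comparison is made within the $Wh$ channel. We do not claim to improve on the
five-mode limit of Ref.~\cite{CMSboost}.

\section{Signal Process and Parameter Choices}

\subsection{Signal Process}

The signal is $q(q_1)\,\bar q'(q_2)\to W(Q)\,h(P)$ with $W\to\ell\nu$. The Higgs
boson decays to two $b\bar b$ pairs of momenta $k_1$ and $k_2$. We use units in
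which $m_h=125$ GeV equals one, and write $m=m_W/m_h$ and $p=p_T^h/m_h$, so that
$m^2=0.4135$. Define
\begin{equation}
s=(q_1+q_2)^2,\quad T=-(q_1-P)^2,\quad U=-(q_2-P)^2,\quad A=T+1,\quad A'=U+1 .
\end{equation}
Two-body kinematics gives
\begin{equation}
\begin{aligned}
T+U&=s-1-m^2, & TU&=sp^2+m^2,\\
AA'&=s(1+p^2), & (T+m^2)(U+m^2)&=s(m^2+p^2).
\end{aligned}
\label{kin}
\end{equation}
Summed over spins and colors, and without the CKM factor, the squared production
amplitude is
\begin{equation}
\sum|\mathcal M_{Wh}|^2=\tfrac32\,g^4\,\cS,\qquad
\cS=\frac{s\,(p^2+2m^2)}{(s-m^2)^2}.
\label{sig}
\end{equation}

At leading power in $m_a$ the momenta $k_i$ are lightlike. We describe the decay by
\begin{equation}
x=\frac{q_1\cdot k_1}{q_1\cdot P},\qquad
y=\frac{q_2\cdot k_2}{q_2\cdot P},\qquad \bar x=1-x,\qquad \bar y=1-y .
\end{equation}
In the Higgs rest frame, let $\mathbf n$, $\mathbf n_1$, $\mathbf n_2$ be the
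directions of $k_1$, $q_1$, $q_2$. Then $x=(1-\mathbf n\cdot\mathbf n_1)/2$,
$y=(1+\mathbf n\cdot\mathbf n_2)/2$, and
\begin{equation}
c\equiv\mathbf n_1\cdot\mathbf n_2=1-2\xi,\qquad \xi=\frac1{1+p^2}.
\end{equation}
The signal is uniform in $\mathbf n$, and $\langle\cdots\rangle$ denotes the
average over $\mathbf n$. Our event weight will be built from
\begin{equation}
w=x\bar xy\bar y=\xi^2\,k_{1T}^2\,k_{2T}^2 .
\label{w}
\end{equation}

\subsection{Approximations and Parameter Choices}
\label{sec:approx}

We require four $b$ tags, both pair masses in a window $(m_-,m_+)$ around $m_a$,
and $\ln m_{4b}^2$ in a window of width $\delta$ around $\ln m_h^2$. The bounds
below hold under the following assumptions.
\begin{enumerate}
\item The background is tree-level QCD production of $W+4b$, at leading power in
$m_a^2/k_{iT}^2$ and $m_a^2/m_h^2$. The first parameter is about $0.1$ for
$m_a=20$ GeV and $k_{iT}=60$ GeV. The background density in $\ln m_{4b}^2$ is
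evaluated at the center of its window.
\item Lepton selection, acceptance and tagging give a constant efficiency
$\epsilon$, common to signal and background. A fraction $f$ of the signal falls
in the three mass windows.
\item An analysis may use $Q$, $k_1$ and $k_2$. The decay angles of the $W$ and of
each pair are integrated over.
\item The luminosity $\mathcal L(s)=\tau\,dL_{q\bar q'}/d\tau$, with
$\tau=x_1x_2$, does not increase with $s$ at fixed factorization scale.
\end{enumerate}

At leading power each background pair comes from one nearly on-shell gluon. Other
diagrams and wrong pairings lack one or both of the poles $1/k_i^2$. The
background is therefore $q\bar q'\to Wgg$, multiplied for each gluon by the
splitting probability~\cite{MN}
\begin{equation}
\rho=\int_{m_-^2}^{m_+^2}\frac{dk^2}{k^2}\,\frac{\alpha_s(m_a)}{6\pi}\,
\frac{\beta(3-\beta^2)}2\le\frac{\alpha_s(m_a)}{3\pi}\ln\frac{m_+}{m_-},
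\qquad\beta^2=1-\frac{4m_b^2}{k^2}.
\end{equation}
Table~\ref{par} lists our representative values. They all cancel in the
comparison with single-jet searches.

\begin{table}[h]
\centering
\begin{tabular}{l|l}
\hline
parameter & representative value\\ \hline
$m_a$ and its window & 20 GeV, $16$--$24$ GeV\\
$\rho$, for $\alpha_s(m_a)=0.153$ & $0.0066$\\
$\delta$ (about $\pm15\%$ in $m_{4b}$) & $0.6$\\
$\alpha_s$ of the hard process, $g^2$ & $0.125$, $0.426$\\
$f$, $\epsilon$ (assumed) & $0.7$, $0.05$\\ \hline
\end{tabular}
\caption{Parameter choices.}
\label{par}
\end{table}

\section{The Irreducible Background}

Let $J_{12}$ be the color-stripped current that couples to the $W$ when gluon 1 is
next to the quark, and let $J_{21}$ be the other ordering. Each obeys $Q\cdot J=0$.
The sum over $W$ polarizations is then $-J\cdot J^*\equiv8N[J]\ge0$. The color sum
gives
\begin{equation}
\sum|\mathcal M_{Wgg}|^2=48\,g^2g_s^4\,\cB,\qquad
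\cB=\frac12\sum_{\rm hel}\Big(N[J_{12}]+N[J_{21}]-\tfrac19N[J_{12}+J_{21}]\Big).
\label{col}
\end{equation}
Signal and background have the same initial partons and the same CKM factor. The
two identical gluons add the phase space
$(\delta/32\pi^2)\,d\Omega_{\mathbf n}/4\pi$. At each kinematic point, at any
hadron collider, the ratio of event rates is thus
\begin{equation}
\frac{dS}{dB}=KC^2\,\frac{\cS}{\cB},\qquad
K=\frac{f\,g^2}{16\,\alpha_s^2\,\delta\,\rho^2}.
\label{ratio}
\end{equation}
Table~\ref{par} gives $K>4.5\times10^4$.

\subsection{Helicity Currents}

For equal gluon helicities we use the known maximally helicity-violating
currents~\cite{BG,BDK}. Summed over the two helicity choices, they give
\begin{equation}
N_0\equiv N[J_{12}]=\frac{H}{AA'\,xy},\qquad
N[J_{12}+J_{21}]=\frac{H\,\xi}{AA'\,w},
\label{mhv}
\end{equation}
where $H=(T+m^2)^2+(U+m^2)^2$. For every helicity, exchanging the gluons sends
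$(x,y)$ to $(\bar x,\bar y)$.

For opposite helicities we use two-component spinors in the rest frame of $P$:
\begin{equation}
k_1\cdot\sigma=|\up\rangle\langle\up|,\quad
k_2\cdot\sigma=|\dn\rangle\langle\dn|,\quad
q_1\cdot\sigma=\lambda\lambda^\dagger,\quad q_2\cdot\sigma=\mu\mu^\dagger .
\end{equation}
The components satisfy $|\lambda_\dn|^2=Ax$, $|\lambda_\up|^2=A\bar x$,
$|\mu_\up|^2=A'y$ and $|\mu_\dn|^2=A'\bar y$. Also
$|\mu^\dagger\lambda|^2=AA'-s=sp^2$.

Both gluons have the same null polarization vector, orthogonal to $k_1$ and $k_2$,
so the three-gluon vertex vanishes. The polarization matrix is $\sqrt2E$, with
$E=E_+=|\up\rangle\langle\dn|$ or $E=E_-=|\dn\rangle\langle\up|$. Writing
$\Gamma=\bar\sigma^\nu$ and $D_q=q\cdot\sigma/q^2$, the three remaining diagrams are
\begin{equation}
\tfrac12J_{12}=\mu^\dagger\big[\Gamma D_{q_1-P}ED_{q_1-k_1}E
+ED_{k_2-q_2}\Gamma D_{q_1-k_1}E
+ED_{k_2-q_2}ED_{P-q_2}\Gamma\big]\lambda .
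\end{equation}
Put $\phi_i=(\lambda\lambda^\dagger-1)|i\rangle$ and
$\eta_i=(\mu\mu^\dagger-1)|i\rangle$. Multiplying out the matrices for $E_-$ and
$E_+$ gives
\begin{align}
\tfrac12J_-&=\frac{\lambda_\up^2}{\lambda_\dn T}\,\mu^\dagger\Gamma\phi_\dn
-\frac{\lambda_\up\mu_\dn^*}{\lambda_\dn\mu_\up^*}\,\mu^\dagger\Gamma\lambda
+\frac{\mu_\dn^{*2}}{\mu_\up^*U}\,\eta_\up^\dagger\Gamma\lambda ,\label{Jm}\\
\tfrac12J_+&=\frac{\lambda_\dn\lambda_\up^*}{\lambda_\dn^*T}\,\mu^\dagger\Gamma\phi_\up
-\frac{1}{\lambda_\dn^*\mu_\up}\,\eta_\dn^\dagger\Gamma\phi_\up
+\frac{\mu_\dn\mu_\up^*}{\mu_\up U}\,\eta_\dn^\dagger\Gamma\lambda .\label{Jp}
\end{align}

\subsection{Sum over $W$ Polarizations}

The three terms in each current cancel strongly at large $p$, so bounding them
separately would be wasteful. We first remove the cancellation by using current
conservation.

Each current has the form
$\frac12J=\chi^\dagger\Gamma\psi'+\chi'^\dagger\Gamma\psi$, with
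$(\psi,\chi)=(\lambda,\mu)$ for $J_-$ and $(\psi,\chi)=(\phi_\up,\eta_\dn)$ for
$J_+$. For generic momenta, $\psi$ and $\chi$ form a basis. Expanding $\psi'$ and
$\chi'$ in it,
\begin{equation}
\tfrac12J=b_0\,\chi^\dagger\Gamma\psi+b_1\,\psi^\dagger\Gamma\psi
+b_2\,\chi^\dagger\Gamma\chi .
\end{equation}
With $\psi\wedge\chi=\psi_\up\chi_\dn-\psi_\dn\chi_\up$, the Fierz identity reads
\begin{equation}
-(\chi_i^\dagger\Gamma\psi_i)\cdot(\chi_j^\dagger\Gamma\psi_j)^*
=2\,(\psi_i\wedge\chi_j)(\psi_j\wedge\chi_i)^* .
\label{fierz}
\end{equation}
It gives $N[J]=|\psi\wedge\chi|^2\,(|b_0|^2-2\,{\rm Re}\,b_1b_2^*)$.

Let $Q_{\chi\psi}=\chi^\dagger(Q\cdot\bar\sigma)\psi$. This form is positive
definite, because $Q$ is timelike. Conservation says that
$b_0Q_{\chi\psi}+b_1Q_{\psi\psi}+b_2Q_{\chi\chi}=0$. Eliminating $b_0$, we find
\begin{equation}
N[J]=\frac{|X_1|^2+|X_2|^2+2\zeta\,{\rm Re}\,X_1X_2^*}{|Q_{\chi\psi}|^2}
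\le(1+\zeta)\,\frac{|X_1|^2+|X_2|^2}{|Q_{\chi\psi}|^2},
\label{lemma}
\end{equation}
where
\begin{equation}
X_1=|\psi\wedge\chi|\,b_1Q_{\psi\psi},\quad
X_2=|\psi\wedge\chi|\,b_2Q_{\chi\chi},\quad
\zeta=1-\frac{|Q_{\chi\psi}|^2}{Q_{\psi\psi}Q_{\chi\chi}}\in[0,1].
\end{equation}
The moduli are $|X_1|=|\chi\wedge\chi'|\,Q_{\psi\psi}$ and
$|X_2|=|\psi\wedge\psi'|\,Q_{\chi\chi}$. Table~\ref{ing} lists the ingredients.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
\hline
 & $J_-$ & $J_+$\\ \hline
$|\chi\wedge\chi'|^2$ & $A'^2\bar y^3/(yU^2)$ & $AA'\,\bar xy/T^2$\\
$|\psi\wedge\psi'|^2$ & $A^2\bar x^3/(xT^2)$ & $AA'\,x\bar y/U^2$\\
$Q_{\psi\psi}$ & $U+m^2$ & $TA'y+m^2(A\bar x-1)$\\
$Q_{\chi\chi}$ & $T+m^2$ & $UAx+m^2(A'\bar y-1)$\\
$|Q_{\chi\psi}|^2$ & $sp^2$ & $AA'\,xy\,sp^2$\\ \hline
\end{tabular}
\caption{Ingredients of Eq.~(\ref{lemma}).}
\label{ing}
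\end{table}

The first two rows follow directly from Eqs.~(\ref{Jm}) and (\ref{Jp}). For the
diagonal entries of $J_+$, write $\phi_\up=(l\cdot\sigma)|\up\rangle$ with
$l=q_1-P$. Then
$Q_{\psi\psi}=\langle\up|\,[2(l\cdot Q)\,l-l^2Q]\cdot\sigma\,|\up\rangle$, where
$2l\cdot Q=m^2-T$, and $Q_{\chi\chi}$ is analogous. For the last entry, the split
$Q=(q_1-k_1)+(q_2-k_2)$ gives
$Q_{\chi\psi}=-\lambda_\dn\mu_\up^*\,\lambda^\dagger\mu$.

For $J_-$, Eq.~(\ref{kin}) gives $\zeta=\zeta_-\equiv m^2/(m^2+p^2)$. For $J_+$ we
use $\zeta\le1$, $A\bar x-1\le T\bar x$ and $A'\bar y-1\le U\bar y$. With
$N_\pm=N[J_\pm]$ and $F(T)=(T+1)(T+m^2)/T$, the result is
\begin{align}
N_-&\le\frac{1+\zeta_-}{sp^2}
\Big[F(T)^2\,\frac{\bar x^3}{x}+F(U)^2\,\frac{\bar y^3}{y}\Big],\label{Nm}\\
N_+&\le\frac{2}{sp^2}
\Big[\frac{\bar x}{x}\,(A'y+m^2\bar x)^2+\frac{\bar y}{y}\,(Ax+m^2\bar y)^2\Big].
\label{Np}
\end{align}

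As a check, let $p\to\infty$, so that $y\to\bar x$ and $\zeta\to0$ for both
currents. Equations~(\ref{mhv}) and (\ref{lemma}) then give
\begin{equation}
N_0+N_-+N_+\to\frac{T^2+U^2}{TU}\;\frac{1+x^4+\bar x^4}{x\bar x}.
\end{equation}
Inserted in Eq.~(\ref{col}), this reproduces $q\bar q'\to Wg$ times the $g\to gg$
splitting function, including the normalization.

\section{$h\to aa$ with Separated $b\bar b$ Pairs}

An event weight $\omega$ has the statistical significance
$Z=\int\omega\,dS\big/\big(\int\omega^2\,dB\big)^{1/2}$. Suppose that
$r(p,s)\ge0$ satisfies
\begin{equation}
r\le\frac{\cS\,\langle w\rangle^2}{\langle w^2\cB\rangle}.
\label{rdef}
\end{equation}
For $\omega=r\,w/\langle w\rangle$ we have $\int\omega\,dS=\int r\,dS$, while
Eq.~(\ref{ratio}) gives $\int\omega^2dB\le\int r\,dS/(KC^2)$. Hence
\begin{equation}
Z^2\ge KC^2\int r\,dS .
\label{Zlow}
\end{equation}
We now construct such an $r$ for $75<p_T^h<296$ GeV. The upper end stands for
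$m_h\cot0.4=295.7$ GeV. Section~\ref{sec:jet} shows that no event in this range
fits in one jet.

\subsection{Decay Angles}

Dropping the negative term of Eq.~(\ref{col}), and using the symmetry of $w$ under
exchange of the gluons,
\begin{equation}
\langle w^2\cB\rangle\le\langle w^2(N_0+N_-+N_+)\rangle .
\end{equation}
The averages follow from expanding in Legendre polynomials and using
\[
\langle P_j(\mathbf n\cdot\mathbf n_1)P_l(\mathbf n\cdot\mathbf n_2)\rangle
=\delta_{jl}\,P_l(c)/(2l+1).
\]
We need four of them:
\begin{equation}
\begin{aligned}
\langle w\rangle&=\frac{3+c^2}{120}\ge\frac1{40},\\
\langle x\bar x^2y\bar y^2\rangle&=\frac{3-\xi-\xi^2+3\xi^3}{420}
\le M_0=\frac1{140},\\
\langle x\bar x^5y^2\bar y^2\rangle&=\frac1{1260}\Big(1-\frac{P_4(c)}{22}\Big)
\le M_1=\frac1{1230},\\
\langle x\bar x^3y^4\bar y^2\rangle&=\frac1{2100}
\Big(\frac{51}{56}+\frac{15c^2}{56}+\frac{5c^3}{12}-\frac{P_4(c)}{231}\Big)\le M_2 .
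\end{aligned}
\end{equation}
The inequalities use $\xi<0.74$ and $P_4\ge-3/7$. For $75<p_T^h<150$ GeV we have
$-0.471<c<0.181$ and may take $M_2=1/2260$. For $150<p_T^h<296$ GeV we have
$0<c<0.697$ and may take $M_2=1/1770$.

Applying Minkowski's inequality to the squares in Eq.~(\ref{Np}), we obtain
\begin{equation}
\langle w^2\cB\rangle\le\frac{M_0H}{s(1+p^2)}
+\frac{(1+\zeta_-)M_1\,[F(T)^2+F(U)^2]+2\,[G(T)^2+G(U)^2]}{sp^2},
\label{Y}
\end{equation}
where $G(T)=\sqrt{M_2}\,(T+1)+\sqrt{M_1}\,m^2$.

\subsection{Production Angle}

At fixed $p$, the smallest value of $s$ occurs at $T=U=T_0$, where
\begin{equation}
T_0=p^2+\sqrt{(1+p^2)(m^2+p^2)},\qquad s_0=2T_0+1+m^2 .
\end{equation}
Put $v=s/s_0\ge1$. We claim that the right side of Eq.~(\ref{Y}) is at most
$2v-1$ times its value at $s_0$, once $H$ has been enlarged as described below.

For a constant $d$, Eq.~(\ref{kin}) gives
\begin{equation}
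\Sigma_d(s)\equiv\frac{(T+d)^2+(U+d)^2}{s}
=s+{\rm const}+\frac{(d-1)^2+(d-m^2)^2}{s},
\end{equation}
so $\Sigma_d(s)\le\Sigma_d(s_0)+s-s_0$. If $d\ge d_0\equiv(1+m^2)/2$, then
$\Sigma_d(s_0)\ge s_0/2$, and therefore $\Sigma_d(s)\le(2v-1)\,\Sigma_d(s_0)$.
Each term of Eq.~(\ref{Y}) reduces to this case:
\begin{itemize}
\item We enlarge $H$ to $s\Sigma_{d_0}$, which equals $s_0^2/2$ at $s=s_0$.
\item $G(T)$ is proportional to $T+d$ with $d>1$.
\item Let $\nu=m^2/T_0^2\le1$ and $d=(1+m^2)/(1+\nu)\ge d_0$. Since
$TU\ge T_0^2$, we have $F(T)\le(T+d)+\nu(U+d)$. Thus
$F(T)^2+F(U)^2\le(1+\nu)^2\,s\Sigma_d$, with equality at $s_0$.
\end{itemize}

We also have $\cS\ge(p^2+2m^2)/(vs_0)$ and $s_0\le4(p^2+d_0)$.
Condition~(\ref{rdef}) therefore holds for
\begin{equation}
r=\frac{r_0}{v(2v-1)},\qquad r_0\le\frac{1}{1600\,(e_0+e_-+e_+)},
\label{r}
\end{equation}
where
\begin{equation}
e_0=\frac{8M_0\,(p^2+d_0)^2}{(p^2+1)(p^2+2m^2)},\quad
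e_-=\frac{2(1+\zeta_-)M_1F(T_0)^2}{p^2(p^2+2m^2)},\quad
e_+=\frac{4\,G(T_0)^2}{p^2(p^2+2m^2)}.
\end{equation}

It remains to average $1/[v(2v-1)]$ over the signal. At fixed $p$, the signal is
distributed in the rapidity difference of the $W$ and $h$ as
$\mathcal L(s)\,\cS/s^2$. In terms of $s$ this is
\begin{equation}
\frac{\mathcal L(s)\,ds}{s\,(s-m^2)^2\sqrt{(s-s_0)(s-s_1)}},\qquad
s_1=\Big(\sqrt{1+p^2}-\sqrt{m^2+p^2}\Big)^2 .
\end{equation}
This measure is $v^{-7/2}(v-1)^{-1/2}dv$ times a non-increasing function. Removing
that function can only lower the mean of a decreasing quantity. Substituting
$v=1/(1-t^2)$, the mean is at least
\begin{equation}
\frac{\int_0^1dt\,(1-t^2)^4/(1+t^2)}{\int_0^1dt\,(1-t^2)^2}
=\frac{15}8\Big(4\pi-\frac{256}{21}\Big)>0.704 .
\end{equation}

\subsection{Transverse Momentum}

The function $e_0$ increases with $p$, because $d_0<2m^2<1$. The functions $e_\pm$
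decrease, because each of
\[
\zeta_-,\qquad \frac{F(T_0)}{p^2+m^2},\qquad \frac{G(T_0)}{p^2+m^2},\qquad
\frac{(p^2+m^2)^2}{p^2(p^2+2m^2)}
\]
decreases. In each bin of Table~\ref{bins} we therefore evaluate $e_0$ at the
upper edge and $e_\pm$ at the lower edge.

\begin{table}[h]
\centering
\begin{tabular}{c|c|ccc|c}
\hline
$p_T^h$ (GeV) & $T_0$ at lower edge & $e_0$ & $e_-$ & $e_+$ & $r_0$\\ \hline
$75$--$150$ & $1.386$ & $0.0477$ & $0.0561$ & $0.0360$ & $0.00447$\\
$150$--$296$ & $3.567$ & $0.0536$ & $0.0159$ & $0.0178$ & $0.00715$\\ \hline
\end{tabular}
\caption{Upper bounds on $e_0$ and $e_\pm$, and the resulting $r_0$.}
\label{bins}
\end{table}

Let $S_1$ and $S_2$ be the signal yields in the two bins.
Equation~(\ref{Zlow}) becomes
\begin{equation}
\boxed{\;Z_{\rm sep}^2\ge0.704\,KC^2\,(0.00447\,S_1+0.00715\,S_2).\;}
\label{sep}
\end{equation}

\section{$h\to aa$ in a Single Jet}
\label{sec:jet}

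Now consider any weight supported on events whose two pairs satisfy
$\Delta Y^2+\Delta\varphi^2<R^2$, with $R=0.8$. Here $\Delta Y$ and
$\Delta\varphi$ are their separations in rapidity and azimuth. The
Cauchy--Schwarz inequality gives
\begin{equation}
Z_{\rm jet}^2\le KC^2\int_{\rm jet}\frac{\cS}{\cB}\,dS ,
\label{CS}
\end{equation}
so we need a lower bound on the background.

The definitions of $x$ and $y$, together with the mass of the two-pair system, give
\begin{equation}
xy+\bar x\bar y=2\sqrt w\,\cosh\Delta Y,\qquad
\xi=2\sqrt w\,(\cosh\Delta Y-\cos\Delta\varphi).
\label{geom}
\end{equation}
We shall use the inequality $\cos\alpha/\cosh\gamma\ge\cos\sqrt{\alpha^2+\gamma^2}$,
valid for $\alpha^2+\gamma^2<\pi^2/4$. It holds because $-\ln\cos\sqrt z$ has
slope at least $1/2$, while $\ln\cosh\gamma\le\gamma^2/2$.

First, $p^2\ge2k_{1T}k_{2T}(1+\cos\Delta\varphi)$. With Eqs.~(\ref{w}) and
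(\ref{geom}), this implies
\begin{equation}
\frac{p}{\sqrt{1+p^2}}\ge\frac{\cos(\Delta\varphi/2)}{\cosh(\Delta Y/2)}
\ge\cos\frac R2 .
\end{equation}
Every single-jet event therefore has $p\ge\cot(R/2)$, as stated earlier.

Second, Eq.~(\ref{geom}) gives $\xi\le(1-\cos R)(xy+\bar x\bar y)$. Each helicity
contributes a non-negative amount to $\cB$. Keeping only the equal helicities,
with their full color factor,
\begin{equation}
\cB\ge\frac{H\,(xy+\bar x\bar y-\xi/9)}{2AA'\,w}\ge\frac{0.966\,H}{AA'\sqrt w}.
\end{equation}

Third, we use the three inequalities
\[
H\ge\tfrac12(s-1+m^2)^2,\qquad (s-m^2)(s-1+m^2)\ge s(s-1),\qquad
s_0-1\ge4p^2+m^2+2m .
\]
Together they give
\begin{equation}
\frac{\cS\,AA'}{H}\le\frac{2\,(p^2+1)(p^2+2m^2)}{(4p^2+m^2+2m)^2}\le0.1462 .
\end{equation}
The middle expression decreases with $p$, and we evaluated it at $p=\cot0.4$.

Finally, $\langle\sqrt w\rangle\le\langle x\bar x+y\bar y\rangle/2=1/6$. Let $S_3$
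be the entire signal yield with $p_T^h>296$ GeV. Equation~(\ref{CS}) becomes
\begin{equation}
\boxed{\;Z_{\rm jet}^2\le0.0253\,KC^2\,S_3 .\;}
\label{jet}
\end{equation}

\section{$h\to aa$ at the LHC}

\subsection{Signal Rates and Significance}

Let $\sigma_{1,2,3}$ be the $Wh$ cross sections in the three ranges of $p_T^h$.
At equal efficiency, Eqs.~(\ref{sep}) and (\ref{jet}) give
\begin{equation}
\frac{Z_{\rm sep}^2}{Z_{\rm jet}^2}\ge
\frac{0.124\,\sigma_1+0.198\,\sigma_2}{\sigma_3}.
\label{main}
\end{equation}

At 13 TeV, the SM predictions used in Ref.~\cite{STXS} for $W(\ell\nu)h$ with three
lepton flavors are about 131, 42, 11 and 2.4 fb. These refer to transverse momenta
of $75$--$150$, $150$--$250$, $250$--$400$ and above 400 GeV. A power-law
interpolation puts about 7 fb above 296 GeV. Rounding in favor of the single-jet
search, we take
\begin{equation}
(\sigma_1,\sigma_2,\sigma_3)=(130,\ 46,\ 8)\ {\rm fb}.
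\end{equation}
This normalization assigns the higher-order correction of the signal to the
background as well.

The right side of Eq.~(\ref{main}) is then larger than $3.1$. The two samples are
disjoint, so their squared significances add, and
\begin{equation}
Z_{\rm combined}>2\,Z_{\rm jet}.
\label{gain}
\end{equation}
Matching this gain with single jets would take more than four times the luminosity.

Since $Z^2$ is linear in $\epsilon$, the bound also shows how much tagging
efficiency can be lost at low $p_T$. The separated sample remains the more
sensitive one as long as its overall efficiency is at least a third of that for
single jets.

The factor of two is probably conservative. At $T=U$ and $x=y=1/2$,
Eqs.~(\ref{mhv}), (\ref{Jm}), (\ref{Jp}) and (\ref{fierz}) give
$\cS/(N_0+N_-+N_+)\simeq0.025$, $0.035$ and $0.028$ for $T=1$, $3$ and $\infty$.
These correspond to $p_T^h=52$ GeV, 135 GeV and infinity. At these points a boost
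hardly changes the purity, whereas the single-jet requirement costs a factor of
about fifty in rate. We have not proved a correspondingly larger gain.

For $\ell=e,\mu$, integrated luminosity $L$ and the values in Table~\ref{par},
Eq.~(\ref{sep}) gives
\begin{equation}
Z_{\rm sep}^2\ge1.3\times10^4\;\frac{\epsilon L}{{\rm fb}^{-1}}\;C^4,\qquad
\Big(\frac SB\Big)_{\rm eff}\equiv\frac{Z_{\rm sep}^2}{S_1+S_2}\ge160\,C^2 .
\label{abs}
\end{equation}
The second quantity is the $S/B$ of a counting experiment with the same signal
yield and significance. With 3~ab$^{-1}$, $Z=2$ is reached by $C^2=0.15\%$. At the
same efficiency, a single-jet search needs $C^2>0.5\%$ merely to expect three
signal events.

\subsection{Reducible Background}

This subsection is an estimate and is not covered by the bounds. We take a $b$-tag
efficiency of $0.77$, with mistag rates of $1/5$ for charm and $1/170$ for light
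jets~\cite{btag}.

The $W2b2c$ background comes from the same $Wgg$ process. It adds about
$2\,(0.2/0.77)^2\simeq14\%$ to the irreducible one.

For light-jet mistags, which include $t\bar t$ events, we rescale the simulation of
Ref.~\cite{CHHW}. It used $m_h=120$ GeV, $m_a=30$ GeV, at least three tags of
efficiency $0.5$, and light-jet mistag rates from $1/150$ to $1/30$. It found
$S/B=0.41$ in the $m_{4b}$ window for $C^2=0.5$. If all four jets can be tagged, our
four-tag requirement multiplies its signal by $1.12$. It multiplies the $3bj$ rate
by at most $0.022$, and the $2b2j$ rate by at most $0.007$. Assigning the whole
simulated background to the $3bj$ class gives $B/S\simeq0.024/C^2$, with no credit
for the pair-mass windows.

Equation~(\ref{abs}) corresponds to $B/S\le0.0063/C^2$, so we take the total
background to be five times our irreducible bound. This gives $S/B\simeq16$ at
$C^2=0.5$. The $Z=2$ reach is
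\begin{equation}
C^2\simeq1.5\%\quad(140\ {\rm fb}^{-1}),\qquad
C^2\simeq0.3\%\quad(3\ {\rm ab}^{-1}).
\end{equation}
The best ATLAS limit is $4\%$~\cite{ATLAS}, which scales statistically to $0.9\%$ at
3~ab$^{-1}$.

This comparison sets a projection against a measurement. Our first number
corresponds to fewer than ten signal events, where the Gaussian formula is
optimistic. Tagging also deteriorates for the softest jets, and ATLAS has so far
found $Wh$ less sensitive than $Zh$ because of larger backgrounds~\cite{ATLAS}.

\section{Summary}

We studied $Wh$ production with $h\to aa\to4b$ for light $a$. Under the assumptions
of Section~\ref{sec:approx}, we showed the following.
\begin{itemize}
\item The ratio of signal to irreducible background is independent of the parton
densities, and it obeys closed-form bounds at finite Higgs boost.
\item An explicit weight, proportional to $k_{1T}^2k_{2T}^2$ at fixed production
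kinematics, attains at least the significance in Eq.~(\ref{sep}). For our
parameters its effective $S/B$ is at least $160\,C^2$.
\item No kinematic selection of single jets with $R=0.8$ can exceed
Eq.~(\ref{jet}).
\item With the 13 TeV cross sections, adding events with $75<p_T^h<296$ GeV more
than doubles the significance of any such selection.
\end{itemize}

The bounds do not cover $m_a$ near $m_h/2$, other production modes, or systematic
uncertainties. They also omit soft radiation, which a neural-network jet tagger
can exploit. The projected reach depends in addition on an assumed efficiency and
an estimated mistag background. A detector-level study is needed to turn it into
an expected limit.

\end{document}
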